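\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\triangleright}
\newcommand{\B}{\mathscr{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\mr}{\mathsf{r}}
\newcommand{\proj}{\text{-}\mathrm{proj}}

\begin{document}
\title[Preorders and star algebras]{Preorders and simple transitive
2-representations for star algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

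\begin{abstract}
We give a short, self-contained classification of the simple transitive
birepresentations of Zimmermann's bicategory of projective bimodules over a
star algebra with $n$ leaves. Apart from a trivial one, they correspond to the
preorders on $\{1,\ldots,n\}$. The classification by set partitions,
conjectured by Zimmermann and stated as a theorem by Stroi\'nski, is therefore
false for $n\geq 2$. We prove that it holds for the birepresentations with
symmetric Cartan matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the representation theory of finitary $2$-categories, begun by Mazorchuk and
Miemietz in \cite{MM1}, simple modules are replaced by the simple transitive
$2$-representations of \cite{MM5}. For the $2$-category of all projective
bimodules over a finite dimensional algebra, each of these is a cell
$2$-representation. This was shown in \cite{MM5} for self-injective algebras
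and in \cite{MMZ} in general.

Zimmermann \cite{Zi} asked what happens if only one left cell of projective
bimodules is retained. Let $A$ be the zigzag algebra of the star with centre
$0$ and leaves $1,\ldots,n$, and let $\B_n$ be the one-object bicategory given
by the monoidal category
\[
 \big(\on{add}\{A,\ Ae_i\otimes_\Bbbk e_0A \mid i=0,\ldots,n\},\ \otimes_A\big).
\]
Call a birepresentation \emph{trivial} if all the $Ae_i\otimes_\Bbbk e_0A$ act
as zero. Zimmermann solved the classification problem for $n=1$, determined
the possible action matrices for all $n$, and conjectured that the non-trivial
simple transitive $2$-representations correspond to the set partitions of
$\{1,\ldots,n\}$; see \cite[Theorems~4.1 and~5.1, Conjecture~1]{Zi}.
Stroi\'nski \cite{St} constructed a simple transitive birepresentation for
each set partition, as a weighted bicategorical colimit. His main result,
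\cite[Theorem~5.10]{St}, states that this construction gives the conjectured
bijection. A related method was applied to other $2$-categories in \cite{JS}.
We know of no other proof of that statement, and of no earlier correction to
it.

Our aim was to find a simpler proof of \cite[Theorem~5.10]{St}. However,
\emph{that theorem is false as stated for every $n\geq 2$}: the map it
describes is injective, but not surjective. Example~\ref{Counterexample} is the
smallest counterexample, and Remark~\ref{Comparison} locates the gap. We prove
the following complete classification in its place.

\begin{theorem*}[Theorem~\ref{Main}, Corollary~\ref{Partitions}]
Up to equivalence, $\B_n$ has one trivial simple transitive birepresentation,
and the non-trivial ones are in bijection with the preorders on
$\{1,\ldots,n\}$. Set partitions, viewed as symmetric preorders, correspond
exactly to those with symmetric Cartan matrix.
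\end{theorem*}

The proof has two steps. First, we enlarge $A\proj$ to a birepresentation $\bE$
in which a morphism $P\to Q$ is any $e_0Ae_0$-linear map $e_0P\to e_0Q$. The
categories between the image of $A\proj$ and $\bE$ correspond to preorders, and
all of them are simple transitive. Second, given a non-trivial simple
transitive $\bM$, we pick an indecomposable strong transformation
$\Sigma\colon A\proj\to\bM$. Acting by projective bimodules turns a morphism
$\Sigma P\to\Sigma Q$ into a matrix over the local algebra $\on{End}(\Sigma)$.
Reducing this matrix modulo the radical embeds $\bM$ in $\bE$.

The argument needs only the definitions and the Krull--Schmidt theorem. It uses
no weighted colimits, adjunctions, abelianization or analysis of action
matrices, and no result of \cite{Zi} or \cite{St}. It also removes the
assumption of characteristic zero made in \cite{St}.

Several of the ideas have earlier sources. Studying $\bM$ through a
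transformation from the cell $2$-representation is the strategy of \cite{MM5},
also followed in \cite{Zi} and \cite{St}. Our morphisms $\xi_{ji}$ are the ones
adjoined formally in \cite[Section~5]{St}, where the importance of the
bijections $e_0Ae_i\to e_0Ae_j$ is pointed out. We realize them as linear maps
and do not require their inverses to be present. The functor $P\mapsto e_0P$ is
the usual Schur functor, used here in the spirit of Soergel's functor
$\mathbb{V}$ \cite{So}. The use of a category of module functors is familiar
from \cite{Os}, and $\on{End}(\Sigma)$ plays a role similar to that of the
second tensor factor in the inflations of \cite{MM6}.

Section~\ref{s2} fixes the terminology. In Section~\ref{s3} we construct the
birepresentations associated to preorders, which already disproves the
conjecture. In Section~\ref{s4} we show that the list is complete and compare
it with that of \cite{St}.

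\section{Preliminaries}\label{s2}

\subsection{Notation}

We work over an algebraically closed field $\Bbbk$ of any characteristic and
write $\otimes$ for $\otimes_\Bbbk$. Categories and functors are
$\Bbbk$-linear, and modules are finite dimensional. We set
$[a,b]=\{a,\ldots,b\}$. A \emph{preorder} is a reflexive and transitive
relation.

Let $X$ be an object of an additive category and $V$ a finite dimensional
vector space. We write $X\otimes V$ for the direct sum of $\dim V$ copies of
$X$, regarded as a functor of both $X$ and $V$. Functors and natural
transformations commute with $-\otimes V$, and
\begin{equation}\label{Matrices}
 \on{Hom}(X\otimes V,X\otimes W)=\on{End}(X)\otimes\on{Hom}_\Bbbk(V,W).
\end{equation}

A category is \emph{finitary} if it is equivalent to the category $B\proj$ of
projective modules over a finite dimensional algebra $B$. Equivalently, it is
additive with finite dimensional morphism spaces, and every object is a finite
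direct sum of objects from a finite list $X_1,\ldots,X_m$ of pairwise
non-isomorphic objects with local endomorphism algebras. Idempotents split in
such a category. Its \emph{Cartan matrix} is $(\dim\on{Hom}(X_i,X_j))_{i,j}$.

\subsection{Finitary birepresentations}

Let $\B$ be a $\Bbbk$-linear bicategory with one object, viewed as a monoidal
category with unit $\mathbf{1}$. The notions of \cite{MMMTZ} then become those
of the theory of module categories \cite[Chapter~7]{EGNO}. We recall them,
omitting associativity and unit constraints from the formulas as usual.

A \emph{finitary birepresentation} is a finitary category $\bM$ with a bilinear
action $(\G,X)\mapsto\G\act X$ of $\B$, which is associative and unital up to
coherent natural isomorphisms. An ideal of $\bM$ is \emph{stable} if it is
preserved by all the functors $\G\act-$. We call $\bM$ \emph{simple transitive}
if $\bM\neq0$ and its only stable ideals are $0$ and $\bM$. The \emph{action
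matrix} of $\G$ records the multiplicities of the $X_i$ in the $\G\act X_j$.

A \emph{strong transformation} of birepresentations is a functor $\Sigma$
together with isomorphisms
$\sigma_{\G,X}\colon\G\act\Sigma X\to\Sigma(\G\act X)$, natural in $\G$ and
$X$, such that
\begin{equation}\label{Coherence}
 \sigma_{\G\G',X}=\sigma_{\G,\G'\act X}\circ(\G\act\sigma_{\G',X}),
 \qquad \sigma_{\mathbf{1},X}=\id.
\end{equation}
It is an \emph{equivalence} if $\Sigma$ is an equivalence of categories. A
\emph{modification} from $(\Sigma,\sigma)$ to $(\Sigma',\sigma')$ is a natural
transformation $\mr\colon\Sigma\to\Sigma'$ such that
\begin{equation}\label{Modification}
 \sigma'_{\G,X}\circ(\G\act\mr_X)=\mr_{\G\act X}\circ\sigma_{\G,X}.
\end{equation}

The conjecture in \cite{Zi} concerns strict $2$-representations of a
$2$-category biequivalent to $\B_n$. By strictification, its simple transitive
$2$-representations correspond bijectively, up to equivalence, to the simple
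transitive birepresentations of $\B_n$; see \cite[Section~2.3]{MMMTZ}. Our
results thus apply in both settings.

\section{Projective bimodules for star algebras}\label{s3}

\subsection{The bicategory \texorpdfstring{$\B_n$}{Bn}}

Fix $n\geq1$. Consider the quiver with vertex set $[0,n]$ and arrows
$a_i\colon0\to i$ and $b_i\colon i\to0$, for $i\in[1,n]$. Paths are composed
from right to left. The zigzag algebra $\Lambda_n$ is the quotient of the path
algebra in which all paths of length three vanish and
\[
 a_jb_i=0\quad(i\neq j),\qquad b_1a_1=\cdots=b_na_n=:c.
\]
Set $A_n=\Lambda_n/(a_1b_1,\ldots,a_nb_n)$. The conjecture in \cite{Zi} is
formulated for $\Lambda_n$, whereas \cite[Theorem~5.10]{St} is formulated for
$A_n$. We treat both at once: \emph{from now on, $A$ is either $\Lambda_n$ or
$A_n$}.

Let $e_i$ be the idempotent at the vertex $i$, and put $P_i=Ae_i$, $e=e_0$ and
$D=eAe$. The element $c$ is central in $A$, and for $i,j\in[1,n]$ we have
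\begin{equation}\label{Facts}
 D=\Bbbk[c]/(c^2),\qquad eP_i=\Bbbk b_i,\qquad cb_i=0,\qquad
 e_iAe_j=0\ \text{ if } i\neq j.
\end{equation}

For $N\in A\proj$, let $\F_N$ be the bimodule $N\otimes eA$, and write
$\F_i=\F_{P_i}$. The objects of the monoidal category $\B=\B_n$ are the
$A$-$A$-bimodules isomorphic to some $A^{\oplus m}\oplus\F_N$. Its morphisms
are all bimodule maps, and its product is $\otimes_A$. The action
$\G\act P=\G\otimes_AP$ makes $A\proj$ a birepresentation, which we denote by
$\bA$. We will use the canonical identifications
\begin{equation}\label{Canonical}
 \G\otimes_A\F_N=\F_{\G\act N},\qquad \F_N\act P=N\otimes eP.
\end{equation}
A birepresentation is \emph{trivial} if all the $\F_i$ act as zero. A simple
transitive birepresentation is thus non-trivial exactly when its apex is the
two-sided cell $\{\F_0,\ldots,\F_n\}$. The classification in \cite{St} is
restricted to this case, by a convention made in \cite[Section~4.2]{St}.

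\subsection{Birepresentations associated to preorders}

Let $\bE$ be the category with the same objects as $\bA$ and with
\[
 \bE(P,Q)=\on{Hom}_D(eP,eQ).
\]
Let $\rho\colon\bA\to\bE$ be the functor which is the identity on objects and
restricts a map $P\to Q$ to a map $eP\to eQ$.

\begin{lemma}\label{Action}
There is an action of $\B$ on $\bE$ such that $\rho$ commutes strictly with the
actions and preserves their constraints. For $t\in\bE(P,Q)$, it satisfies
\begin{equation}\label{FOnE}
 \F_N\act t=\rho(\id_N\otimes t).
\end{equation}
\end{lemma}

\begin{proof}
Consider the natural map $eGe\otimes_DeP\to e(G\otimes_AP)$,
$g\otimes p\mapsto g\otimes p$, for a bimodule $G$. If $G=A$, it identifies
both sides with $eP$. If $G=\F_N$, it identifies both sides with
$eN\otimes eP$. Hence it is bijective for all bimodules in $\B$. For
$\alpha\colon\G\to\G'$ in $\B$ and $t\in\bE(P,Q)$, we may therefore define
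$\alpha\act t\in\bE(\G\act P,\G'\act Q)$ by
\[
 g\otimes p\mapsto\alpha(g)\otimes t(p),\qquad g\in e\G e,\ p\in eP.
\]
This is bilinear and functorial. It satisfies \eqref{FOnE}, and
$\alpha\act\rho(h)=\rho(\alpha\act h)$ for all morphisms $h$ of $\bA$. As
associativity and unit constraints we take the images under $\rho$ of those of
$\bA$, so the coherence axioms are inherited. These constraints are natural for
morphisms of $\bE$, as one sees on the spanning elements $g\otimes g'\otimes p$
and $e\otimes p$, where $g\in e\G e$, $g'\in e\G'e$ and $p\in eP$.
\end{proof}

Call a $\Bbbk$-linear subcategory of $\bE$ \emph{intermediate} if it contains
the image of $\rho$. For $i,j\in[1,n]$, the space $\bE(P_i,P_j)$ is spanned by
the map
\[
 \xi_{ji}\colon eP_i\to eP_j,\qquad b_i\mapsto b_j.
\]

\begin{lemma}\label{Intermediate}
Intermediate subcategories are in bijection with preorders on $[1,n]$. The
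subcategory $\bM_\preceq$ corresponding to $\preceq$ contains $\xi_{ji}$ if and
only if $i\preceq j$.
\end{lemma}

\begin{proof}
Every object of $\bA$ is a direct sum of copies of the $P_i$, and $\rho$
preserves direct sums. So an intermediate subcategory amounts to a family of
subspaces of the $\bE(P_i,P_j)$, for $i,j\in[0,n]$, which contains the image of
$\rho$ and is closed under composition.

If $i=0$ or $j=0$, then $\rho$ maps onto $\bE(P_i,P_j)$. Indeed,
$\bE(P_0,P_j)=eP_j=\bA(P_0,P_j)$, and for $i\geq1$ the space $\bE(P_i,P_0)$ is
spanned by $b_i\mapsto c$, which is right multiplication by $a_i$. The family
is thus determined by the relation $\preceq$ on $[1,n]$ that records which
$\xi_{ji}$ it contains.

By \eqref{Facts}, and since $\xi_{ii}=\id$, the family contains the image of
$\rho$ exactly when $\preceq$ is reflexive. For $i,j,k\geq1$, we have
$\xi_{kj}\xi_{ji}=\xi_{ki}$, while every composite $P_i\to P_0\to P_j$ vanishes
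because $cb_j=0$. So the family is closed under composition exactly when
$\preceq$ is transitive.
\end{proof}

\begin{proposition}\label{Existence}
The action on $\bE$ makes each $\bM_\preceq$ a non-trivial simple transitive
birepresentation. Different preorders give inequivalent birepresentations.
\end{proposition}

\begin{proof}
The category $\bM_\preceq$ is finitary, since its objects are direct sums of
copies of the $P_i$, and $\on{End}(P_i)$ is $D$ or $\Bbbk$. It contains the
constraints and all morphisms $\alpha\act\id_P$, since these lie in the image
of $\rho$. It is preserved by $A\act-$, and by $\F_N\act-$ in view of
\eqref{FOnE}, hence also by their direct sums. So it is a finitary
birepresentation.

Suppose that a stable ideal contains a non-zero $t\colon P\to Q$. Choose linear
maps $u\colon\Bbbk\to eP$ and $v\colon eQ\to\Bbbk$ with $vtu=1$. For every
object $N$, the ideal then contains
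\[
 \rho(\id_N\otimes v)\circ(\F_N\act t)\circ\rho(\id_N\otimes u)=\id_N.
\]
Thus $\bM_\preceq$ is simple transitive.

For any object $X\neq0$, the object $\F_i\act X=P_i\otimes eX$ is a non-zero
direct sum of copies of $P_i$. Hence $\bM_\preceq$ is non-trivial, and
\[
 i\preceq j\iff\on{Hom}(\F_i\act X,\F_j\act X)\neq0\text{ for some object }X.
\]
The right-hand condition is invariant under equivalence of birepresentations.
\end{proof}

For $n\geq2$ there are more preorders than set partitions. So
Proposition~\ref{Existence} alone contradicts \cite[Conjecture~1]{Zi} and
\cite[Theorem~5.10]{St}.

\begin{example}\label{Counterexample}
The set $\{1,2\}$ has two partitions and four preorders. Take $1\preceq2$ and
$2\not\preceq1$. Then $\bM_\preceq$ has three indecomposable objects, and its
Cartan matrix is
\[
 \begin{pmatrix}2&1&1\\1&1&1\\1&0&1\end{pmatrix}.
\]
Concretely, $\bM_\preceq\simeq B\proj$ for the nine-dimensional algebra
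$B=A_2\oplus\Bbbk x$, where $x=e_1xe_2$, $b_1x=b_2$ and $xa_2=a_1$. The
$1$-morphism $\F_i$ acts by the bimodule $Be_i\otimes eB$. As a check, consider
the $2$-morphism $A\to\F_0$ which sends $1$ to
\[
 z=e\otimes c+c\otimes e+a_1\otimes b_1+a_2\otimes b_2.
\]
We have $xz=a_1\otimes b_2=zx$, so $z$ also defines a map of $B$-$B$-bimodules.
No inverse of $x$ is needed for this.
\end{example}

\section{Simple transitive birepresentations of
\texorpdfstring{$\B_n$}{Bn}}\label{s4}

Let $\bM$ be a non-trivial simple transitive birepresentation of $\B$. Let
$\mathcal{H}$ be the additive category of strong transformations $\bA\to\bM$
and their modifications. Every object $X$ of $\bM$ gives an object
\[
 \Phi_X\colon N\mapsto\F_N\act X
\]
of $\mathcal{H}$. Its structure isomorphisms
$\G\act(\F_N\act X)\to\F_{\G\act N}\act X$ come from the associativity
constraint and \eqref{Canonical}. As the constraint is natural, every morphism
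$f\colon X\to Y$ gives a modification
$\Phi_f=(\F_N\act f)_N\colon\Phi_X\to\Phi_Y$.

\begin{lemma}\label{Local}
There are an object $(\Sigma,\sigma)$ of $\mathcal{H}$ and a unital algebra
homomorphism $\chi\colon\on{End}_{\mathcal{H}}(\Sigma)\to\Bbbk$.
\end{lemma}

\begin{proof}
Since $\bM$ is non-trivial, some $\Phi_X$ is non-zero. A modification is
determined by its component at ${}_AA$, so morphism spaces in $\mathcal{H}$ are
finite dimensional. Choose $\Sigma\neq0$ with
$\dim\on{End}_{\mathcal{H}}(\Sigma)$ minimal. An idempotent endomorphism of
$\Sigma$ decomposes the underlying functor, because idempotents split in $\bM$.
By \eqref{Modification}, this is a decomposition in $\mathcal{H}$. Minimality
now shows that $0$ and $1$ are the only idempotents of
$\on{End}_{\mathcal{H}}(\Sigma)$, so this algebra is local. As $\Bbbk$ is
algebraically closed, we may take for $\chi$ the quotient by the radical.
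\end{proof}

Fix such $\Sigma$ and $\chi$, and put $R=\on{End}_{\mathcal{H}}(\Sigma)$. For a
morphism $f\colon\Sigma P\to\Sigma Q$ of $\bM$ and $\G\in\B$, set
\[
 \G*f=\sigma_{\G,Q}\circ(\G\act f)\circ\sigma_{\G,P}^{-1}
 \colon\ \Sigma(\G\act P)\to\Sigma(\G\act Q).
\]
Then $A*f=f$. For $\alpha\colon\G\to\G'$, naturality of $\sigma$ gives
\begin{equation}\label{Interchange}
 \Sigma(\alpha\act Q)\circ(\G*f)=(\G'*f)\circ\Sigma(\alpha\act P).
\end{equation}

\begin{proposition}\label{Reduction}
There are linear maps $T\colon\bM(\Sigma P,\Sigma Q)\to\bE(P,Q)$, for
$P,Q\in\bA$, such that
\begin{enumerate}[\upshape(a)]
 \item $T(f'\circ f)=T(f')\circ T(f)$;
 \item $T(\Sigma h)=\rho(h)$ for all morphisms $h$ of $\bA$;
 \item $T(\G*f)=\G\act T(f)$ for all $\G\in\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $P$, the isomorphisms
\[
 \sigma_{\F_N,P}\colon\ \F_N\act\Sigma P\longrightarrow
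 \Sigma(N\otimes eP)=\Sigma N\otimes eP
\]
are natural in $N$. By \eqref{Coherence} and \eqref{Canonical}, they satisfy
\[
 \sigma_{\F_{\G\act N},P}
 =\sigma_{\G,N\otimes eP}\circ(\G\act\sigma_{\F_N,P})
 =(\sigma_{\G,N}\otimes\id_{eP})\circ(\G\act\sigma_{\F_N,P}).
\]
This is condition \eqref{Modification}, so they form an isomorphism
$\Phi_{\Sigma P}\cong\Sigma\otimes eP$ in $\mathcal{H}$.

Let $f\colon\Sigma P\to\Sigma Q$. Under these isomorphisms, $\Phi_f$ becomes
the modification $(\F_N*f)_N$ from $\Sigma\otimes eP$ to $\Sigma\otimes eQ$.
By \eqref{Matrices}, applied in $\mathcal{H}$, there is a unique element
$\widehat f=\sum_s\mr^s\otimes t^s$ of $R\otimes\on{Hom}_\Bbbk(eP,eQ)$ such
that
\begin{equation}\label{Expansion}
 \F_N*f=\sum_s\mr^s_N\otimes t^s\qquad\text{for all }N\in\bA.
\end{equation}
Define
\[
 T(f)=(\chi\otimes\id)(\widehat f)=\sum_s\chi(\mr^s)\,t^s
 \ \in\on{Hom}_\Bbbk(eP,eQ).
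\]
Both $f\mapsto\widehat f$ and $\chi\otimes\id$ are linear and preserve
composition, which gives (a). Naturality of $\sigma$ yields
$\F_N*\Sigma h=\Sigma(\F_N\act h)=\id_{\Sigma N}\otimes\rho(h)$, which
gives~(b).

Since $c$ is central, multiplication by $c$ is a bimodule map
$\alpha\colon A\to A$. Apply $T$ to \eqref{Interchange} for this $\alpha$. By
(a) and (b), the result says that $T(f)$ commutes with $c$. Hence $T(f)$ is
$D$-linear, that is, $T(f)\in\bE(P,Q)$.

It remains to prove (c), which is clear for $\G=A$. For $\mr\in R$, condition
\eqref{Modification} gives $\F_N*\mr_P=\mr_{N\otimes eP}=\mr_N\otimes\id_{eP}$.
Thus $T(\mr_P)=\chi(\mr)\,\id$ for every $P$. Now rewrite \eqref{Expansion} as
\[
 \F_N*f=\sum_s\mr^s_{N\otimes eQ}\circ\Sigma(\id_N\otimes t^s)
\]
and apply $T$. Using (a), (b) and \eqref{FOnE}, we obtain
\[
 T(\F_N*f)=\sum_s\chi(\mr^s)\,\rho(\id_N\otimes t^s)
 =\rho(\id_N\otimes T(f))=\F_N\act T(f).
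\]
A general $\G$ is a direct sum of bimodules $\G_l$ of these two kinds, with
inclusions $\iota_l$ and projections $\pi_l$. By \eqref{Interchange},
\[
 \G*f=\sum_l\Sigma(\iota_l\act Q)\circ(\G_l*f)\circ\Sigma(\pi_l\act P),
\]
and $T$ sends this to $\sum_l(\iota_l\pi_l)\act T(f)=\G\act T(f)$.
\end{proof}

\begin{theorem}\label{Classification}
The birepresentation $\bM$ is equivalent to $\bM_\preceq$ for some preorder
$\preceq$ on $[1,n]$.
\end{theorem}

\begin{proof}
Let $\mathbf{I}$ be the ideal of $\bM$ generated by all
$f\colon\Sigma P\to\Sigma Q$ with $T(f)=0$. It is stable by
Proposition~\ref{Reduction}(c), since $\G\act f$ and $\G*f$ differ by
isomorphisms. By (a), $T$ annihilates every endomorphism of $\Sigma P_0$ which
lies in $\mathbf{I}$. By (b), $T(\id_{\Sigma P_0})=\id_D\neq0$. Therefore
$\mathbf{I}\neq\bM$, so $\mathbf{I}=0$, and the maps $T$ are injective.

By (a) and (b), their images form an intermediate subcategory, which is some
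$\bM_\preceq$ by Lemma~\ref{Intermediate}. We obtain a fully faithful functor
\[
 \Psi\colon\bM_\preceq\to\bM,\qquad P\mapsto\Sigma P,\quad T(f)\mapsto f,
\]
with $\Psi\rho=\Sigma$. By (c), the isomorphisms $\sigma_{\G,P}$ are natural
for all morphisms of $\bM_\preceq$. They still satisfy \eqref{Coherence},
because the constraints of $\bM_\preceq$ come from $\bA$. So $(\Psi,\sigma)$ is
a strong transformation.

Finally, the morphisms of $\bM$ which factor through some $\Sigma P$ form a
non-zero stable ideal. This ideal contains all identities, so every object of
$\bM$ is a direct summand of some $\Psi P$. Since $\Psi$ is fully faithful and
idempotents split in $\bM_\preceq$, it follows that $\Psi$ is essentially
surjective.
\end{proof}

\begin{theorem}\label{Main}
The assignment ${\preceq}\mapsto\bM_\preceq$ is a bijection from the set of
preorders on $[1,n]$ to the set of equivalence classes of non-trivial simple
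transitive birepresentations of $\B_n$. Up to equivalence, there is exactly one
trivial simple transitive birepresentation.
\end{theorem}

\begin{proof}
The first claim combines Proposition~\ref{Existence} and
Theorem~\ref{Classification}.

The simple $A$-module $L$ at the vertex $1$ satisfies $eL=0$, so $\on{add}L$ is
a trivial simple transitive birepresentation. Let $\mathbf{N}$ be any such
birepresentation. Each $\G$ acts on it as a direct sum of identity functors, so
all ideals of $\mathbf{N}$ are stable. Hence the radical of $\mathbf{N}$ is
zero, and $\mathbf{N}=\on{add}X$ with $\on{End}(X)=\Bbbk$. The strong
transformation $\B\to\mathbf{N}$, $\G\mapsto\G\act X$, is then full and
essentially surjective. Its kernel $\mathbf{K}$ is generated by the
$\id_{\F_i}$ and the radical of the local algebra $\on{End}_{\B}(A)$. Thus
$\mathbf{N}\simeq\B/\mathbf{K}$, and $\mathbf{K}$ does not depend on
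$\mathbf{N}$.
\end{proof}

We conclude with the role of set partitions. For a preorder $\preceq$, let
$\mathfrak{P}_\preceq$ be the partition of $[1,n]$ in which $i$ and $j$ share a
block if and only if $i\preceq j\preceq i$.

\begin{corollary}\label{Partitions}
The following hold for non-trivial simple transitive birepresentations
of~$\B_n$.
\begin{enumerate}[\upshape(i)]
 \item Set partitions of $[1,n]$ classify them up to equality of action
 matrices, for suitable orderings of the indecomposable objects. The
 equivalence classes belonging to a given partition correspond to the partial
 orders on its set of blocks.
 \item Set partitions of $[1,n]$ classify, up to equivalence, those with
 symmetric Cartan matrix. These are exactly the ones whose underlying category
 is equivalent to $A_r\proj$ for some $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The isomorphism classes of indecomposable objects of $\bM_\preceq$ are that of
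$P_0$ and one for each block of $\mathfrak{P}_\preceq$. We have
$\F_i\act P_0\cong P_i^{\oplus2}$, and $\F_i\act P_j\cong P_i$ for $j\geq1$. So
the action matrices depend only on $\mathfrak{P}_\preceq$. They also determine
it, as $\F_i$ and $\F_j$ have the same matrix exactly when $P_i\cong P_j$. A
preorder is the same as a partition with a partial order on its blocks, which
proves (i).

By the proof of Lemma~\ref{Intermediate}, the Cartan matrix of $\bM_\preceq$ is
symmetric exactly when $\preceq$ is an equivalence relation. In that case,
choose representatives $i_1,\ldots,i_r$ of the blocks. There are no non-zero
morphisms between different $P_{i_k}$, so the same description shows that
$\on{End}(P_0\oplus P_{i_1}\oplus\cdots\oplus P_{i_r})^{\on{op}}\cong A_r$.
Conversely, the Cartan matrix of $A_r\proj$ is symmetric. This proves (ii).
\end{proof}

\begin{remark}\label{Comparison}
The birepresentation $\mathbf{C}^{\mathtt{WR}}(\mathfrak{P})$ constructed in
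\cite{St} is simple transitive, has the action matrices prescribed by
$\mathfrak{P}$, and has underlying category $A_r\proj$; see
\cite[Propositions~5.7 and~5.8]{St}. By Corollary~\ref{Partitions}, it is
equivalent to $\bM_\sim$, where $\sim$ is the equivalence relation given by
$\mathfrak{P}$. The map in \cite[Theorem~5.10]{St} is therefore the inclusion
of equivalence relations into preorders, which is surjective only for $n=1$.

The step that fails is \cite[Proposition~4.3]{St}. It asserts that the
transformation from the cell birepresentation $A_n\proj$ to $\bM$ is bijective
on the morphisms between indecomposable objects indexed by different blocks.
This is justified there by reference to the case $n=1$ in \cite{Zi}, where no
two distinct leaves exist. In Example~\ref{Counterexample}, the map in question
for the pair $(P_1,P_2)$ is $0\to\Bbbk\,\xi_{21}$.
\end{remark}

\end{document}
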